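\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{keywords}{Keywords}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Faithful primitive irreducible representations of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harper proved that if a polycyclic group has a faithful primitive irreducible representation, then each of its non-trivial normal subgroups meets the $FC$-centre. We prove the converse for polycyclic groups without non-trivial finite normal subgroups. Such a group has a faithful primitive irreducible representation over some field if and only if each non-trivial normal subgroup meets the $FC$-centre. It has one over $\mathbb C$ if and only if each non-trivial normal subgroup meets the centre. The representations we construct remain irreducible on all subgroups of finite index. The main step is to show that a generic element generates a maximal right ideal in the central localization of the group algebra.
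\begin{keywords}
polycyclic groups, primitive representations, maximal right ideals
\end{keywords}
\end{abstract}

\section{Introduction}

For a polycyclic-by-finite group $G$ we write $h(G)$ for its Hirsch number and $\Delta(G)$ for its $FC$-centre, the subgroup of elements with finitely many conjugates. We call a subgroup of $G$ \emph{essential} if it has non-trivial intersection with every non-trivial normal subgroup of $G$.

Let $k$ be a field. Modules are right modules. A $kG$-module $M$, and the representation it affords, is \emph{primitive} if there is no proper subgroup $H$ with a $kH$-submodule $U$ such that
\begin{equation}
M=U\otimes_{kH}kG .
\end{equation}
We call $M$ \emph{strongly irreducible} if it is a simple $kH$-module for every subgroup $H$ of finite index in $G$.

Which groups have a faithful primitive irreducible representation? For nilpotent and soluble groups of finite rank this question has been studied by Harper \cite{Harp77,Harp80} and by Tushev \cite{Tush00,Tush02,Tush24}, and several necessary conditions are known. Tushev's theorems force the group to be finitely generated nilpotent, or polycyclic, under various hypotheses. Harper's theorem then forces $\Delta(G)$ to be essential. We show that there is no further obstruction, provided that $G$ has no non-trivial finite normal subgroup. For a polycyclic group $G$ with this property, our main results (Theorems \ref{some} and \ref{complex}) are the following.

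\begin{itemize}
\item[(A)] \emph{$G$ has a faithful primitive irreducible representation over some field if and only if $\Delta(G)$ is essential.}
\item[(B)] \emph{$G$ has a faithful primitive irreducible representation over $\mathbb C$ if and only if the centre of $G$ is essential.}
\end{itemize}

In both cases the representation may be taken strongly irreducible, and in (A) the field may be taken finitely generated of characteristic zero. In particular, every finitely generated torsion-free nilpotent group has a faithful strongly irreducible complex representation.

In Section 3 we write down an element $c$ of the ring of quotients of $kG$ whose centralizer is as small as possible (Proposition \ref{cent}). It is built one generator at a time. Each step uses a first-order obstruction, modelled on Poincar\'e's argument for the non-existence of first integrals.

In Section 4 we consider the simple ring $R$ obtained from $kG$ by inverting its non-zero central elements. We prove that a generic element with large enough support generates a maximal right ideal (Theorem \ref{generic}). This is a counterpart for group algebras of results of Stafford \cite{Staf} and of Bernstein and Lunts \cite{BeLu} on Weyl algebras. For related simple modules over quantum tori see \cite{McPe,Gupt}. Our proof does not use characteristic varieties. A dimension estimate shows that a proper simple quotient survives some specialization of the generic element to a polynomial in $c$. The smallness of the centralizer of $c$ then gives a contradiction.

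In Section 5 we show that the resulting simple modules are strongly irreducible and deduce (A) and (B). The construction needs characteristic zero and a sufficient supply of transcendental elements. It leaves the following open.

\begin{question}
Let $G$ be a torsion-free polycyclic group with essential centre. Does $G$ have a faithful primitive irreducible representation over every field that is not locally finite?
\end{question}

\section{Auxiliary results}

In Sections 2--4, $G$ is a polycyclic-by-finite group without non-trivial finite normal subgroups. We put $\Delta=\Delta(G)$ and $h=h(G)$. We let $N$ be the Fitting subgroup of $G$, and we fix a maximal abelian normal subgroup $A$ of $N$. Standard facts on polycyclic groups, group rings and Noetherian rings may be found in \cite{LeRo}, \cite{Pass} and \cite{McRo} respectively.

\subsection{Group-theoretic lemmas}

\begin{lemma}\label{groups}
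(i) $N$ is torsion-free, and $G$ has a normal subgroup $G_0\ge N$ of finite index such that $G_0/N$ is free abelian and $\Delta$ is the centre of $G_0$.

(ii) $\Delta\le A=C_G(A)$, and the groups $N/A$ and $A/\Delta$ are torsion-free.
\end{lemma}

\begin{proof}
(i) The elements of finite order in $N$, and those in $\Delta$, form finite normal subgroups of $G$. So both groups are torsion-free, $\Delta$ is abelian, and $\Delta\le N$. Roots in $N$ are unique, so $N$ centralizes $\Delta$. Since $G/N$ is abelian-by-finite and $C_G(\Delta)$ has finite index, we can choose $G_0$ inside $C_G(\Delta)$.

(ii) We have $C_N(A)=A$. Together with uniqueness of roots, this gives everything except $C_G(A)\le N$.

Put $V=(N/N')\otimes\mathbb Q$ and $U=C_G(V)$. The group $U$ centralizes all rationalized lower central factors of $N$. Hence $N$ lies in a finite term of the upper central series of $U$. Then $U\cap G_0$ is nilpotent and so equals $N$, and $U/N$ is finite. By Baer's theorem some term of the lower central series of $U$ is finite, hence trivial. Thus $U=N$.

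Now let $g\in C_G(A)$. Then $[N,g]\le C_N(A)=A$, so $g$ is unipotent on $V$. Choose $j>0$ with $g^j\in G_0$. The group $\langle N,g^j\rangle$ is the product of its nilpotent normal subgroups $N$ and $\langle A,g^j\rangle$, and it is normal in $G_0$. Therefore $g^j\in N$. So $g$ also has finite order on $V$, and $g\in U=N$.
\end{proof}

We fix $G_0$, which is poly-(infinite cyclic), and a transversal $T\ni1$ to $G_0$ in $G$.

\begin{lemma}\label{orbital}
If $\Delta$ is essential, then $X\cap\Delta\ne1$ for each subgroup $X\neq1$ whose normalizer has finite index in $G$.
\end{lemma}

\begin{proof}
If $X$ is finite then $X\le\Delta$. Otherwise we may assume that $X$ is normal in a subgroup $G_1\le G_0$ which is normal and of finite index in $G$. The last non-trivial derived term of $X$ lies in $N\cap G_1$ and meets its centre. So $X\cap Z(N)\ne1$.

Let $W$ be a simple $\mathbb QG_1$-submodule of $(X\cap Z(N))\otimes\mathbb Q$. The sum of the $G$-conjugates of $W$ intersects $Z(N)$ in a non-trivial normal subgroup of $G$. Hence this semisimple $G_1$-module contains a non-zero fixed vector. It follows that $G_1$ acts trivially on $W$, so $X\cap\Delta\ne1$.
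\end{proof}

\subsection{Ring-theoretic lemmas}

Let $k$ be a field of characteristic zero, which we call the ground field. Denote by $D$ the classical ring of quotients of $kG$. For $H\le G_0$, let $D_H$ be the division ring of quotients of $kH$. Put
\[
D_0=D_{G_0},\qquad F=D_\Delta,\qquad k_0=F^G,\qquad R=k_0\cdot kG,\qquad R_H=F\cdot kH\quad(H\ge\Delta).
\]
Thus $F/k_0$ is Galois with group $G/C_G(\Delta)$. The ring $R$ is obtained from $kG$ by inverting the non-zero central elements, and it contains $F$. If indeterminates are adjoined to $k$, then the same indeterminates are adjoined to $k_0$ and $F$.

We write $R_K=R\otimes_{k_0}K$ for a field $K\supseteq k_0$. This is a quotient of $KG$, so its right Krull dimension satisfies $\Kdim R_K\le h$ \cite[6.6.1]{McRo}. Similarly, for a commutative $F$-algebra $C$, the ring $D_0\otimes_FC$ is a localization of a quotient of $CG_0$. It is Noetherian if $C$ is, and it has Krull dimension at most $h$ if $C$ is a field.

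\begin{lemma}\label{simple}
Suppose that $\Delta$ is essential. Then $R$ is simple. If $B$ is a normal subgroup of finite index in $G$ with $\Delta\le B\le G_0$, then the centralizer of $B$ in $D$ is $F$.
\end{lemma}

\begin{proof}
We use Roseblade's Theorems C1 and C2 \cite{Rose}. They give every polycyclic-by-finite group a normal subgroup $G_1$ of finite index with the following property: each prime ideal $Q$ of $kG_1$ with $(1+Q)\cap G_1=1$ is generated by $Q\cap k\Delta(G_1)$.

Let $I$ be a non-zero ideal of $kG$ or of $kB$, and take $G_1$ for the group in question. Then $\Delta(G_1)=\Delta\cap G_1$. Since the group algebra is prime, $I$ contains a regular element, so $I\cap kG_1\ne0$. Suppose that $I\cap k\Delta=0$. Enlarge $I\cap kG_1$ to an ideal $Q$ of $kG_1$ maximal with respect to $Q\cap k\Delta=0$. Then $Q$ is prime, and $(1+Q)\cap G_1=1$ by Lemma \ref{orbital}. So $Q=0$, a contradiction. Thus $I$ meets $k\Delta$, and in particular $R$ is simple.

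If $y\in D$ centralizes $B$, then $\{x\in kB\mid xy\in kG\}$ is a non-zero ideal of $kB$. So $zy\in kG$ for some $0\ne z\in k\Delta$. As $zy$ centralizes $B$, it lies in $k\Delta$. Hence $y\in F$.
\end{proof}

Let $E$ be a division algebra over a field $L$, and let $\lambda$ be a set of $n$ central indeterminates. For a finitely generated graded $E[\lambda]$-module $Y$, let $\dim Y$ be the degree of the polynomial which gives $\sum_{i\le j}\dim_EY_i$ for large $j$. We put $\dim 0=0$. The dimension of a finite sum of submodules is the largest of their dimensions. We have $\dim Y\ge1$ exactly when some variable is not nilpotent on $Y$. For a linear form $\ell\in L[\lambda]$,
\begin{equation}\label{cut}
\dim Y/Y\ell\ge\dim Y-1 .
\end{equation}
The next lemma adapts Resco's method of bounding transcendence degrees by Krull dimension \cite{Resc}.

\begin{lemma}\label{dimension}
Suppose that $\Kdim(E\otimes_LK)\le h$ for all fields $K\supseteq L$. If $Y\neq0$ is torsion-free over $L[\lambda]$, then $\dim Y\ge n-h$.
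\end{lemma}

\begin{proof}
Choose a maximal subset $I\subseteq\lambda$ such that $Y$ is not torsion over $E[I]$. Then $\dim Y\ge|I|$. Let $E_I$ be the division ring of quotients of $E[I]$, and put $Y_I=Y\otimes_{E[I]}E_I\ne0$. By maximality, each remaining variable satisfies a monic equation over $E_I$ on each generator of $Y_I$. The variables are central, so $Y_I$ has finite dimension $q$ over $E_I$.

Non-zero elements of $L[\lambda]$ act injectively on $Y_I$, so $K=L(\lambda)$ embeds in $M_q(E_I)$. The ring $M_q(E_I)\otimes_{L(I)}K$ is a free left module over its subring $K\otimes_{L(I)}K$, which has Krull dimension $n-|I|$. Hence $\Kdim(E_I\otimes_{L(I)}K)\ge n-|I|$. The last ring is a localization of $E\otimes_LK$, so $n-|I|\le h$.
\end{proof}

\begin{lemma}\label{pole}
Let $E$ be a division ring, $u,c,c'\in E$ and $C=C_E(u)$. Suppose that the powers of $c$ are right linearly independent over $C$, and that the powers of $c'$ are left linearly independent over $C$. If $\nu$ is a central indeterminate, then the equation
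\[
cx-xc'=(\nu-u)^{-1}
\]
has no solution in $E(\nu)$.
\end{lemma}

\begin{proof}
Make $Q=E(\nu)/E[\nu]$ a right $E[\mu,\nu]$-module by letting $\mu$ act as left multiplication by $c$. We claim that the class $\xi$ of $(\nu-u)^{-1}$ is not $E[\mu]$-torsion. Otherwise, expanding in powers of $\nu^{-1}$, we obtain $d_i\in E$, not all zero, with
\[
\sum\nolimits_ic^iu^jd_i=0\quad\text{for all }j\ge0 .
\]
Take such a family with the fewest non-zero members, and normalize one member to be $1$. The family $(ud_i-d_iu)$ satisfies the same equations and has fewer non-zero members. So all $d_i$ lie in $C$. The case $j=0$ now contradicts the hypothesis on $c$.

Suppose that $x$ is a solution. Factor out the $E[\mu]$-torsion submodule of $Q$, and let $X$ be the $E[\mu,\nu]$-submodule generated by the image $\bar x$ of $x$. Then
\[
\bar x(\mu-c')=\xi\ne0,\qquad \xi\nu=\xi u .
\]
A monic polynomial of $E[\nu]$ kills $\bar x$, so $X$ is finitely generated over $E[\mu]$. It is torsion-free, and it has rank one since $\bar x\nu(\mu-c')=\bar x(\mu-c')u$. Thus $X=x_0E[\mu]$ is free. We have $x_0\nu=x_0w$ and $\xi=x_0q$ for some $w,q\in E[\mu]$, where $q$ has $\mu-c'$ as a right factor. After rescaling $x_0$ we may assume that $q$ is monic.

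The equality $\xi\nu=\xi u$ reads $wq=qu$. Comparing leading terms gives $w=u$, so the coefficients $q_j$ of $q$ lie in $C$. But $\sum q_jc'^j=0$, contrary to the hypothesis on $c'$.
\end{proof}

\begin{lemma}\label{formal}
Let $\kappa$ be a field, let $\cO=\kappa[[\tau_1,\dots,\tau_n]]$ with maximal ideal $\fm$, and let $\Lambda$ be a right Noetherian $\cO$-algebra. Let $X$ be a finitely generated $\Lambda$-module which is torsion-free over $\cO$. Suppose that $X_0=X/X\fm$ is non-zero of finite length, and that each of its composition factors has endomorphism ring $\kappa$. Then $\gr X=\bigoplus_jX\fm^j/X\fm^{j+1}$ is not a torsion $\kappa[\tau]$-module.
\end{lemma}

\begin{proof}
Put $I_j=\{z\in\cO\mid Xz\subseteq X\fm^j\}$. If $z\in\bigcap I_j$, then the Artin--Rees lemma for the centrally generated ideal $\fm\Lambda$ gives $Xz=Xz\cap X\fm^j\subseteq Xz\fm$ for large $j$. Since $X\ne X\fm$ and $X$ is torsion-free, $z=0$. Thus $\bigcap I_j=0$.

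The module $\gr X$ is a quotient of $X_0\otimes_\kappa\kappa[\tau]$. So it has a finite series with factors $P\otimes_\kappa\kappa[\tau]/I$, where $P$ is a composition factor of $X_0$ and $I$ is an ideal. Hence $\Hom_\Lambda(X_0,\gr X)$ is finitely generated over $\kappa[\tau]$. Multiplication embeds $\Gamma=\bigoplus I_j/I_{j+1}$ in this module, so $\Gamma$ is finitely generated too.

Let $z_i\in I_{j_i}$ represent finitely many homogeneous generators of $\Gamma$. As $\cO$ is complete and $\bigcap I_j=0$, successive approximation gives $I_j=\sum z_i\fm^{j-j_i}$ for large $j$. Therefore $\dim_\kappa\cO/I_j$ grows at least like $j^n$. If $\gr X$ were torsion, then $\Gamma$ would be torsion, and we would have $\dim_\kappa\cO/I_j=O(j^{n-1})$.
\end{proof}

\section{Centralizers in rings of quotients of group algebras}

In Sections 3 and 4 we assume that $\Delta$ is essential and that $G$ is not abelian-by-finite. By Lemma \ref{groups} there is a series
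\[
A=H_0\lhd H_1\lhd\dots\lhd H_m=G_0,\qquad m\ge1,
\]
with infinite cyclic factors. Choose $t_i$ with $H_i=\langle H_{i-1},t_i\rangle$. Fix a basis $a_1,\dots,a_l$ of $A$, and put
\[
a=a_1+2a_2+\dots+la_l .
\]

\subsection{The centralizer of $a$}

Let $B$ be a normal subgroup of finite index in $G$ with $\Delta\le B\le G_0$. To control restrictions to $B$ we work in the ring $\cD$ of endomorphisms of $D$ as a right $D_B$-space. It contains $D$, acting by left multiplication. It also contains the projections $\pi_\omega$ belonging to the decomposition $D=\bigoplus_{\omega\in G/B}\omega D_B$.

Let $\Pi$ be the $k$-span of these projections. We have $g\pi_\omega g^{-1}=\pi_{g\omega}$, and counting dimensions gives $\cD=\bigoplus\pi_\omega D$. For $H\le G_0$ put $\cD_H=\bigoplus\pi_\omega D_H$. This subring is obtained from the skew group ring $\Pi*H$ by inverting the non-zero elements of $k(H\cap B)$. In particular $\cD_Hg\cap\cD_H=0$ for $g\notin H$. Also $\cD=\bigoplus_{x\in T}\cD_{G_0}x$.

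We shall use two kinds of expansion.
\begin{itemize}
\item Let $X\lhd H\le G_0$ with $H/X$ torsion-free nilpotent. For any two-sided ordering of $H/X$, the ring $\cD_H$ embeds in the ring of Mal'cev--Neumann series with coefficients in $\cD_X$. If $H/X=\langle tX\rangle$, these are Laurent series in $t$ or in $t^{-1}$.
\item If $k=k'(\nu)$, then $\cD$ embeds in the ring of Laurent series in $\nu$, or in $\nu^{-1}$, over the corresponding ring for $k'$.
\end{itemize}
These embeddings exist because all denominators have invertible lowest coefficients.

\begin{lemma}\label{a}
The centralizer of $a$ in $\cD$ is $\Pi^AD_A$, where $\Pi^A$ is the centralizer of $A$ in $\Pi$.
\end{lemma}

\begin{proof}
Decompose an element of the centralizer along the cosets of $G_0$, and then expand along $G_0/N$. Since $a\in kN$, each term $yg$, with $y\in\cD_N$ and $g\in G$, commutes with $a$. Let $y\neq0$. Then $ay=ya'$, where $a'=gag^{-1}\in kN$.

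If the support of $a'$ is not contained in $A$, then its least coset is non-trivial for a suitable ordering of $N/A$. Comparing the least cosets of $ay$ and $ya'$ gives a contradiction. Hence $g$ normalizes $A$. Expanding $y$ along $N/A$, we are reduced to a term $zw$ commuting with $a$, where $0\ne z\in\cD_A$ and $w\in N_G(A)$.

We may adjoin roots of unity to $k$. Then $\Pi$ is the direct sum of eigenspaces $\Pi_\theta$ for conjugation by $A$, where the $\theta$ are characters of finite order. For $z'\in\Pi_\theta D_A$ we have $az'=z'\sum_jj\theta(a_j)a_j$. So a non-zero component of $z$ in $\Pi_\theta D_A$ gives
\[
\sum\nolimits_j j\,\theta(a_j)a_j=\sum\nolimits_j j\,wa_jw^{-1}.
\]
The $\theta(a_j)$ are roots of unity. Hence $\theta=1$ and $w\in C_G(A)=A$. The reverse inclusion is clear.
\end{proof}

Let $\cF_i$ be the centralizer of $H_i$ in $\cD$, and let $F_i$ be the centre of $D_{H_i}$. By Lemma \ref{a},
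\[
\cF_m\subseteq\dots\subseteq\cF_0=\Pi^AD_A,\qquad F_i\subseteq D_A .
\]
By Lemma \ref{simple}, $F_m=F$. As $D_{H_i}$ is central simple over $F_i$, the multiplication map
\begin{equation}\label{tensor}
\cF_i\otimes_{F_i}D_{H_i}\longrightarrow\cD_{H_i}
\end{equation}
is injective. So $\cF_i$ is a finite-dimensional reduced commutative $F_i$-algebra, that is, a finite product of fields. Its idempotents lie in $\Pi$.

Put $\cF_i(\mu)=\cF_i\otimes_{F_i}F_i(\mu)$. If $y\in D_{H_i}$ is transcendental over $F_i$, substitution of $y$ for $\mu$ embeds $\cF_i(\mu)$ in $\cD_{H_i}$. We denote the image by $\cF_i(y)$.

In each factor of $\cF_i(\mu)$, a rational function has a unique reduced form with monic denominator. Consequently, if an element of $\cF_i(\mu)$ is fixed by some automorphisms of $\cF_i$, then it is a rational function over their fixed ring.

\subsection{An element with minimal centralizer}\label{sec-c}

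In this subsection $k=k'(\nu_0,\dots,\nu_m)$, where $k'$ is any field of characteristic zero and the $\nu_i$ are indeterminates. Define
\begin{equation}\label{c}
c_0=a,\qquad c_i=c_{i-1}+(\nu_i-a)^{-1}t_i\quad(1\le i\le m),\qquad c=c_m .
\end{equation}
These elements are defined over $\mathbb Q(\nu_1,\dots,\nu_m)$ and do not depend on $B$.

\begin{lemma}\label{limit}
Let $1\le i\le m$.

(i) If $A'$ is a conjugate of $A$ in $G$, then the powers of $c_i$ are both left and right linearly independent over $D_{A'}$.

(ii) If $0\ne y\in\cD_{H_i}$, $g\in G$ and $yg$ commutes with $c_i$, then $g\in H_i$.
\end{lemma}

\begin{proof}
As a series in $\nu_i^{-1}$, the element $c_i$ has lowest term $c_{i-1}$. We take lowest coefficients in $\nu_i^{-1},\dots,\nu_1^{-1}$ in turn.

(i) If $A'=A$, the powers of $c_i$ have distinct degrees in $t_i$, and the assertion follows. Let $A'\neq A$. A linear dependence for $c_i$ yields one for $a$. But the support of $a$ is not contained in $A'$. So, for a suitable ordering of $N/A'$, the powers of $a$ have distinct least cosets and are independent.

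(ii) We obtain a non-zero element of $\cD_{H_i}g$ which commutes with $a$. By Lemma \ref{a} it lies in $\cD_A$, so $g\in H_i$.
\end{proof}

We write $[x,y]=xy-yx$ for ring elements.

\begin{lemma}\label{obstruction}
Let $1\le i\le m$, let $g\in G$ normalize $H_i$, and put $\xi=(\nu_j-a)^{-1}$, where $j=0$ or $j>i$. Suppose that $\phi\in\cF_i(\mu)$ and
\[
[\phi(c_i),\xi g]=[c_i,yg]
\]
for some $y\in\cD_{H_i}$. Then $\phi$ is fixed under conjugation by $g$.
\end{lemma}

\begin{proof}
Put $c'=gc_ig^{-1}$, and let $\phi'$ be obtained from $\phi$ by the same conjugation of its coefficients. The additive group
\[
\mathcal I=\{c_ix-xc'\mid x\in\cD_{H_i}\}
\]
is stable under left multiplication by $\cF_i(c_i)$. The hypothesis says that $\phi(c_i)\xi-\xi\phi'(c')\in\mathcal I$.

For $x\in D_{H_i}$ and $p\in\cF_i[\mu]$ we have $xp(c')\equiv p(c_i)x$ modulo $\mathcal I$. Write $\phi'=p/q$ with $q\in F_i[\mu]$, and apply this congruence for $p$ and for $q$ to $x=\xi q(c')^{-1}$. We get $\xi\phi'(c')\equiv\phi'(c_i)\xi$. Hence $(\phi-\phi')(c_i)\,\xi\in\mathcal I$.

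Suppose that $\phi\ne\phi'$. Then $e\xi\in\mathcal I$ for a non-zero idempotent $e\in\Pi$. The map $\sum\pi_\omega d_\omega\mapsto\sum d_\omega$ is a homomorphism of $D_{H_i}$-bimodules $\cD_{H_i}\to D_{H_i}$. It sends $e\xi$ to a positive integer multiple of $\xi$. So $\xi=c_ix-xc'$ for some $x\in D_{H_i}$.

This contradicts Lemma \ref{pole} with $u=a$ and $\nu=\nu_j$. Indeed, $c_i$ and $c'$ do not involve $\nu_j$, and the centralizer of $a$ in $D_{H_i}$ is $D_A$. The independence hypotheses are Lemma \ref{limit}(i) for $A$ and for $g^{-1}Ag$.
\end{proof}

\begin{proposition}\label{cent}
The centralizer of $c$ in $\cD$ is $\cF_m(c)$. The centralizer of $c$ in $D_0$ is $F(c)$.
\end{proposition}

\begin{proof}
We show by induction on $i\ge1$ that the centralizer of $c_i$ in $\cD_{H_i}$ is $\cF_i(c_i)$.

Let $i=1$, and write $c_1=a+\gamma t$ with $t=t_1$ and $\gamma\in D_A$. Let $\Pi'$ be the $A$-invariant complement of $\Pi^A$ in $\Pi$. Both subspaces are $H_1$-invariant, so
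\[
\cD_{H_1}=\Pi^AD_{H_1}\oplus\Pi'D_{H_1}
\]
as $D_{H_1}$-bimodules. If a non-zero element of the second summand commuted with $c_1$, its lowest term in $t$ would commute with $a$, contrary to Lemma \ref{a}. So an element $e\ne0$ commuting with $c_1$ lies in the first summand, and it expands as a Laurent series in $t^{-1}$ over the commutative ring $\cF_0$.

The highest term $z(\gamma t)^j$ of $e$ commutes with $\gamma t$, so $z\in\cF_1$. Subtracting $zc_1^j$ and repeating, we get $e=\phi(c_1)$ with $\phi\in\cF_1((\mu^{-1}))$. Choose $0\ne q\in D_A[t]$ with $p=qe\in\cF_0[t]$. Write $p$ and $q$ as polynomials in $c_1$ with coefficients on the left. Then $q(\mu)\phi=p(\mu)$ in $\cF_0((\mu^{-1}))$. Thus $\phi$ belongs to $\cF_0(\mu)$ and is fixed by $t$. So $\phi\in\cF_1(\mu)$.

For the inductive step write $c_{i+1}=c_i+\xi t$, where $t=t_{i+1}$ and $\xi=(\nu_{i+1}-a)^{-1}$. Let $0\ne e\in\cD_{H_{i+1}}$ commute with $c_{i+1}$, and expand it as $\sum e_jt^j$. Its lowest term commutes with $c_i$. By Lemma \ref{limit}(ii) that term is $e_0$, and by induction $e_0=\phi(c_i)$ with $\phi\in\cF_i(\mu)$. The terms of degree one in $[c_{i+1},e]=0$ give
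\[
[\phi(c_i),\xi t]=[c_i,e_1t].
\]
By Lemma \ref{obstruction}, $\phi\in\cF_{i+1}(\mu)$. Now $e-\phi(c_{i+1})$ commutes with $c_{i+1}$ and has zero constant term. By what was just said about lowest terms, it is zero. This completes the induction.

By Lemma \ref{limit}(ii) and the decomposition $\cD=\bigoplus\cD_{G_0}x$, the centralizer of $c$ in $\cD$ lies in $\cD_{G_0}$. This gives the first assertion. The second follows from the injectivity of (\ref{tensor}).
\end{proof}

\section{Generic principal right ideals}

Choose a finite set $\Sigma\subseteq G_0\setminus\{1\}$ which contains a generating set of each term of the derived series of $G_0$. Choose a non-zero element $d$ of $\mathbb Q(\nu_0,\dots,\nu_m)G_0$ such that $cd,\dots,c^hd$ lie in the same group algebra. Let $S_0\subseteq G$ consist of
\begin{itemize}
\item the elements $g^j$ with $g\in\Sigma$ and $0\le j\le h$;
\item the supports of $a$ and of $d,cd,\dots,c^hd$.
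\end{itemize}
This set does not depend on the ground field.

Fix a finite set $S$ with $S_0\subseteq S\subseteq G$. Put $n=|S|$, take indeterminates $\lambda_s$ for $s\in S$, and put
\[
f=\sum_{s\in S}\lambda_ss,\qquad K=k_0(\lambda_s/\lambda_1\mid s\in S).
\]
Here $\lambda_1$ belongs to the identity of $G$. For a $K$-space $M$ put $\tilde M=M\otimes_KK[\lambda_1^{\pm1}]$. This is a graded torsion-free $k_0[\lambda]$-module.

\subsection{Simple modules on which a generic element has a kernel}

\begin{proposition}\label{torsionfree}
Let $M$ be a simple $R_K$-module, and suppose that $vf=0$ in $\tilde M$ for some $0\ne v\in M$. Then $M$ is torsion-free over $R$.
\end{proposition}

\begin{proof}
The $R$-torsion elements of $M$ form an $R_K$-submodule. So we suppose that $M$ is $R$-torsion and derive a contradiction.

\emph{Step 1: a division algebra of endomorphisms.} Let $\delta$ be the least Krull dimension of a non-zero finitely generated $R$-submodule of $M$. Let $V$ be a finitely generated $\delta$-critical $R$-submodule. Since $V$ is torsion, $\delta<\Kdim R$ \cite[\S\S6.2, 6.3]{McRo}.

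Call an $R$-module negligible if its finitely generated submodules have Krull dimension less than $\delta$. Let $\hat V$ and $\hat M$ be the modules of quotients for this hereditary torsion theory \cite[Ch.~IX, X]{Sten}. They have no non-zero negligible submodules. They contain $V$ and $M$ as essential submodules, with negligible quotients.

In the quotient category $V$ is simple, so $E=\End_R(\hat V)$ is a division algebra over $k_0$. Now $M=VK$ is a sum of copies of $V$, and localization commutes with direct sums since $R$ is Noetherian. Therefore
\[
\hat M=W\otimes_E\hat V,\qquad W=\Hom_R(\hat V,\hat M),
\]
and $K$ acts through $W$.

Let $K'\supseteq k_0$ be a field. To a right ideal $J$ of $E\otimes_{k_0}K'$ attach the $R_{K'}$-submodule
\[
(J\otimes_E\hat V)\cap(V\otimes K')\quad\text{of}\quad\hat V\otimes K' .
\]
This map preserves strict inclusions. Indeed, for $J\subsetneq J'$ the $R$-module $(J'/J)\otimes_E\hat V$ is not negligible, whereas $(\hat V/V)\otimes K'$ is. Hence $\Kdim(E\otimes K')\le\Kdim R_{K'}\le h$, and Lemma \ref{dimension} applies to $E$.

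\emph{Step 2: finite vectors.} For $H\le G$, call $x\in\hat V$ $H$-finite if $xH$ spans a finite-dimensional left $E$-space. If $H\lhd H^+$, the $H$-finite vectors form an $H^+$-invariant $E$-subspace.

There are no non-zero $G_0$-finite vectors. Otherwise $\hat V$ would contain a non-zero $R$-invariant $E$-subspace with a finite basis $x_1,\dots,x_q$. As $R$ is simple, $r\mapsto(x_ir)_i$ would embed $R$ in $\hat V^q$, contrary to $\delta<\Kdim R$.

Let $H$ be the largest term of the derived series of $G_0$ for which the space $X$ of $H$-finite vectors is non-zero. Let $H^+$ be the preceding term. Then $W\otimes_EX$ is a non-zero $R_K$-submodule of $\hat M$. It meets $M$, and so it contains $M$.

For $g\in\Sigma\cap H^+$, regard $X$ as an $E[z]$-module with $z$ acting as $g$, and let $X_g$ be its torsion submodule. Then $X_g$ consists of the $\langle H,g\rangle$-finite vectors, so it is $H^+$-invariant. The group $H^+$ is the product of its normal subgroups $\langle H,g\rangle$. So the vectors of $\bigcap_gX_g$ are $H^+$-finite, and therefore $\bigcap_gX_g=0$.

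\emph{Step 3: counting dimensions.} Write $v=\sum w_i\otimes x_i$ with $w_i\in W$ and with $x_i\in X$ independent over $E$. Put $Y=\sum w_iE[\lambda]\subseteq\tilde W$. By Lemma \ref{dimension}, $\dim Y\ge n-h$. The equality $vf=0$ holds in $Y\otimes_EX$.

Put $S'=S\cap H^+$. Let $Y'$ be the quotient of $Y$ obtained by setting $\lambda_s=0$ for $s\notin S'$. By (\ref{cut}), $\dim Y'\ge|S'|-h$. The image $v_g$ of $v$ in $Y'\otimes_E(X/X_g)$ is killed by $\sum_{s\in S'}\lambda_ss$.

Express $v_g$ in terms of a basis of $X/X_g$, and let $Y_g\subseteq Y'$ be the submodule generated by its coefficients. Since $\bigcap X_g=0$, we have $Y'=\sum Y_g$. Choose $g$ with $\dim Y_g\ge|S'|-h$. In $Y_g$ set to zero all variables except $\ell_j=\lambda_{g^j}$, $0\le j\le h$. By (\ref{cut}), the resulting module $Z$ has dimension at least $1$.

Let $j$ be the largest index for which $\ell_j$ is not nilpotent on $Z$. Invert $\ell_j$ and factor out the action of $\ell_{j+1},\dots,\ell_h$. We obtain a module $Z'\neq0$, generated by the coefficients of $v_g$. So the image of $v_g$ in $Z'\otimes_E(X/X_g)$ is non-zero, and it is killed by
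\[
\ell_0+\ell_1z+\dots+\ell_jz^j .
\]
But finitely generated $E[z]$-submodules of $X/X_g$ are free. The displayed polynomial acts injectively on $Z'[z]$, since its leading coefficient is invertible on $Z'$. This is a contradiction.
\end{proof}

\subsection{Maximality of generic principal right ideals}

\begin{theorem}\label{generic}
Let $G$ be a polycyclic-by-finite group which is not abelian-by-finite, has no non-trivial finite normal subgroups, and has essential $FC$-centre. Let $k$ be any field of characteristic zero, and let $S\supseteq S_0$ be a finite subset of $G$. If the elements $\alpha_s$, $s\in S$, are algebraically independent over $k_0$, then $\sum\alpha_ss$ generates a maximal right ideal of $R\otimes_{k_0}k_0(\alpha_s\mid s\in S)$.
\end{theorem}

\begin{proof}
A module which is simple after an extension of scalars was simple before. So we may adjoin $\nu_0,\dots,\nu_m$ to $k$. We may also adjoin $\alpha_1$ to $k$ and divide by it. It is then enough to show that $f/\lambda_1$ generates a maximal right ideal of $R_K$.

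\emph{Step 1: the ideal is proper.} Let $\lambda'$ be the set of variables other than $\lambda_1$. Then $R[\lambda]/fR[\lambda]=R[\lambda']$, where $\lambda_1$ acts as left multiplication by $u=-\sum_{s\ne1}\lambda_ss$.

Take new indeterminates $\epsilon$ and $\eta_s$. Substitute $\lambda_s=\beta_s+\epsilon\eta_s$ for $s\neq1$, with integers $\beta_s$ chosen so that $u\equiv a$ modulo $\epsilon$. This embeds $R[\lambda']$ and its ring of quotients in $D'((\epsilon))$, where $D'$ is the ring $D$ for the ground field $k(\eta)$.

By Lemma \ref{a}, the conjugates of $a$ by the powers of $t_1$ are distinct elements of the field $D_A$. So $a$ is transcendental over $F$. For $0\ne p\in k_0[\lambda]$, the lowest coefficient of $p(u,\lambda')$ is a non-zero polynomial in $a$ over $k_0(\eta)$, hence a unit. Thus $R[\lambda']$ is torsion-free over $k_0[\lambda]$.

The module $R_K/(f/\lambda_1)R_K$ is the part of degree zero in the localization of $R[\lambda']$ at the non-zero forms of $k_0[\lambda]$. So it is non-zero. Let $M$ be a simple quotient of it, and let $v$ be the image of $1$. Suppose that the quotient is proper. Then $vR[\lambda]=R[\lambda']/J$ for a right ideal $J\ne0$ with $uJ\subseteq J$. We shall derive a contradiction.

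\emph{Step 2: torsion over smaller subgroups.} Put $H=H_{m-1}$. We claim that
\begin{equation}\label{small}
vR[\lambda]\text{ is a torsion module over }R_{H^x}[\lambda]\text{ for each }x\in T .
\end{equation}
The lowest coefficients of the series in $JD'((\epsilon))$ form, together with zero, a non-zero right ideal $J_0$ of $D'$. It satisfies $aJ_0\subseteq J_0$.

Consider $D'=\bigoplus_{x\in T}xD_0'$ as a module for right multiplication by $D_0'$ and left multiplication by $a$. The summands are simple. They are pairwise non-isomorphic, by Lemma \ref{a} with $B=G_0$, because $\cD_A$ preserves each summand. So $J_0$ contains a summand, and hence a unit.

Therefore $JD'((\epsilon))$ is the whole ring. As the ring of quotients of $R[\lambda']$ is semisimple Artinian, $J$ generates that ring as well. It follows that $R[\lambda']/J$ is a finitely generated torsion module over $R_{G_0}[\lambda']$. The latter is a skew Laurent polynomial ring over $R_{H^x}[\lambda']$. So $R[\lambda']/J$ has finite rank over $R_{H^x}[\lambda']$. For any element $w$, the elements $w,w\lambda_1,w\lambda_1^2,\dots$ are then dependent over this ring. This proves (\ref{small}).

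\emph{Step 3: specialization to a polynomial in $c$.} By Proposition \ref{torsionfree}, the submodule
\[
U=vD[\lambda]\subseteq\tilde M\otimes_RD
\]
is non-zero. It is graded, and it is generated over $D_0[\lambda]$ by the elements $vx$, $x\in T$. It is torsion-free over $k_0[\lambda]$, and hence over the finite extension $F[\lambda]$. Lemma \ref{dimension}, with $E=D_0$ and $L=F$, gives $\dim U\ge n-h$.

The elements $d,cd,\dots,c^hd$ are linearly independent over $k$ and are supported in $S$. So there is a linear substitution over $k$, mapping $F[\lambda]$ onto $F[\ell_0,\dots,\ell_h]$, which sends $f$ to $(\sum\ell_jc^j)d$. Its kernel is generated by $n-h-1$ linear forms. By (\ref{cut}), some $\ell_j$ is not nilpotent on the corresponding quotient of $U$.

Invert this $\ell_j$ and take a simple quotient. The image of $F[\lambda]$ in its endomorphism ring generates a field. Let $\kappa$ be an algebraic closure of that field. We have obtained a homomorphism $\alpha:F[\lambda]\to\kappa$ such that
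\[
X_0=U\otimes_{F[\lambda]}\kappa\ne0 .
\]
It sends $f$ to $p(c)d$ for a non-zero polynomial $p\in\kappa[z]$.

Put $D_\kappa=D_0\otimes_F\kappa$ and $c^x=x^{-1}cx$. The image of $vx$ in $X_0$ is killed by $p(c^x)$. Splitting $p$ into linear factors, we see that $X_0$ has a finite series whose factors are quotients of modules
\[
P_{x,\beta}=D_\kappa/(c^x-\beta)D_\kappa=\kappa\otimes_{F[z]}D_0,\qquad \beta\in\kappa .
\]
Here $z$ acts on $\kappa$ as $\beta$, and on $D_0$ as left multiplication by $c^x$.

If $\beta$ is algebraic over $F$, then $P_{x,\beta}=0$. Otherwise $P_{x,\beta}=\kappa\otimes_{F(z)}D_0$. Now $D_0$ is a simple $D_0\otimes_FF(z)$-module, with endomorphism ring $F(z)$ by Proposition \ref{cent}. So $P_{x,\beta}$ is absolutely simple, with endomorphism ring $\kappa$.

We also claim that for each field $\kappa'\supseteq\kappa$,
\begin{equation}\label{free}
P_{x,\beta}\otimes_\kappa\kappa'\text{ is torsion-free over }R_{H^x}\otimes_F\kappa' .
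\end{equation}
The ring here is a twisted group algebra of the poly-(infinite cyclic) group $H^x/\Delta$, so it is a Noetherian domain. By conjugation we may assume that $x=1$. If $0\ne y\in D_0$ and $r_j\in R_H$, then the non-zero terms of $\sum c^jyr_j$ have distinct degrees in $t_m$. So $D_0$ is torsion-free over $R_H\otimes_FF(z)$. Its finitely generated submodules therefore embed in free modules. This property survives extension of scalars, which proves (\ref{free}).

\emph{Step 4: the contradiction.} Let $\cO=\kappa[[\tau_s\mid s\in S]]$. It is a flat $F[\lambda]$-algebra via $\lambda_s\mapsto\alpha(\lambda_s)+\tau_s$. Put $X=U\otimes_{F[\lambda]}\cO$. This is a finitely generated module over the Noetherian ring $D_0\otimes_F\cO$, and $X/X\fm=X_0$. By flatness, $X$ embeds in a free module over $F(\lambda)\otimes_{F[\lambda]}\cO$. So it is torsion-free over $\cO$.

By Lemma \ref{formal}, the module $\gr X\otimes_{\kappa[\tau]}\kappa(\tau)$ is non-zero. It is a quotient of $X_0\otimes_\kappa\kappa(\tau)$, so it maps onto some $P_{x,\beta}\otimes_\kappa\kappa(\tau)\neq0$. One of the generators $vy$, $y\in T$, has non-zero image there.

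By (\ref{small}), $vyw=0$ for some $0\ne w\in R_{H^x}[\lambda]$. The image of $w$ in $R_{H^x}\otimes_F\kappa[\tau]$ is non-zero. Its lowest homogeneous part kills the image of $vy$ in $\gr X$. This contradicts (\ref{free}).
\end{proof}

\section{On primitive irreducible representations of polycyclic groups}

Answering a question of Zalesskii, Harper \cite{Harp77} showed that a finitely generated nilpotent group which is not abelian-by-finite has an infinite-dimensional primitive irreducible representation over any field that is not locally finite. Faithfulness is not part of that statement. For an explicit example with the Heisenberg group, see also \cite{BeGo}.

The known restrictions on groups with a faithful primitive irreducible representation begin with the following result.

\medskip
\noindent\textbf{Harper's theorem} \cite[Theorem A]{Harp80}. \emph{If a polycyclic group $G$ has a faithful primitive irreducible representation over a field, then $\Delta(G)$ meets every non-trivial subgroup whose normalizer has finite index in $G$.}
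\medskip

Tushev \cite{Tush00} proved that a soluble group of finite rank with the maximal condition on normal subgroups is polycyclic if it has such a representation in characteristic zero. He also proved that a minimax nilpotent group of class $2$ is finitely generated if it has one over a finitely generated field of characteristic zero \cite{Tush02}. This was extended in \cite[Theorem 5.1.5]{Tush24}. We are not aware of an earlier converse to Harper's theorem, even for torsion-free nilpotent groups.

\subsection{Strongly irreducible representations}

\begin{lemma}\label{prim}
A strongly irreducible module for a polycyclic-by-finite group is primitive.
\end{lemma}

\begin{proof}
By Mal'cev's theorem, every subgroup is an intersection of subgroups of finite index. So a module induced from a proper subgroup is induced from a proper subgroup of finite index. It is reducible over that subgroup.
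\end{proof}

\begin{theorem}\label{exist}
Let $G$ be a polycyclic-by-finite group with essential $FC$-centre and without non-trivial finite normal subgroups. Every field $k$ of characteristic zero has a finitely generated extension $K$ over which $G$ has a faithful strongly irreducible module $M$.

If $\Delta(G)$ is central, then $K$ can be taken purely transcendental over $k$, and $M$ can be chosen so that $\End_{KH}(M)$ is one and the same field for all subgroups $H$ of finite index.
\end{theorem}

\begin{proof}
We shall find $M$ as a non-zero $R_K$-module, after adjoining indeterminates to the ground field. It is then faithful, since $R$ is simple.

Let $B_1\le G_0$ be a normal subgroup of finite index in $G$. The group $G/C_G(\Delta)$ acts faithfully on $\Delta\cap B_1$. By Galois theory, $k_0$ and $\Delta\cap B_1$ generate $F$ as a ring. So $KB_1$ and $K(B_1\Delta)$ have the same image in $R_K$. It therefore suffices to consider normal subgroups $B$ of finite index with $\Delta\le B\le G_0$.

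Suppose first that $G$ is abelian-by-finite. Then $G_0=A=\Delta$, and $R$ is a crossed product of $F$ with the Galois group $G/\Delta$ of $F/k_0$. Let $K$ be the function field of the Severi--Brauer variety of $R$. It is a regular extension of $k_0$ which splits $R$. The simple $R_K$-module is one-dimensional over the field $F\otimes_{k_0}K$, so it is strongly irreducible. If $\Delta$ is central, then $G=\Delta$ and $M=K=F$.

From now on $G$ is not abelian-by-finite.

\emph{Step 1: the module.} Take $c$ from (\ref{c}), and put
\[
\xi=(\nu_0-a)^{-1}\sum_{1\ne x\in T}x .
\]
Choose $0\ne d_1\in\mathbb Q(\nu)G_0$ with $cd_1,\xi d_1\in\mathbb Q(\nu)G$, where $\nu=(\nu_0,\dots,\nu_m)$. Let $S\supseteq S_0$ be a finite set containing the supports of $d_1$, $cd_1$ and $\xi d_1$. Take further indeterminates $\epsilon$, $\mu$ and $\eta_s$ for $s\in S$.

We let $D$, $\cD$, $R$ and $k_0$ refer to the ground field $k(\nu,\eta,\epsilon)$. A small circle marks objects built over the ground field $k(\nu,\eta)$. Put
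\[
b=c+\epsilon\xi+\epsilon^2\Bigl(\sum_{s\in S}\eta_ss\Bigr)d_1^{-1}\in D,\qquad K=k_0(\mu),\qquad M=R_K/(\mu-b)d_1R_K .
\]
The coefficient of $s$ in $(\mu-b)d_1$ is $-\epsilon^2\eta_s$ plus an element of $k(\nu,\epsilon,\mu)$. So Theorem \ref{generic}, applied with the ground field $k(\nu,\epsilon,\mu)$, shows that $M$ is simple.

Every non-zero polynomial in $b$ over $k_0$ is invertible in $D$. Indeed, its lowest coefficient in $\epsilon$ is a non-zero polynomial in $c$ over $k_0^\circ$. Hence $D$ is an $R_K$-module on which $\mu$ acts as left multiplication by $b$. The element $1$ is killed by $(\mu-b)d_1$. So we may identify $M$ with the submodule $k_0(b)R$ of $D$.

Each $KB$-endomorphism of $M$ is right $R_B$-linear. It extends uniquely to $M\otimes_{R_B}D_B=D$. This gives an embedding
\begin{equation}\label{embed}
\End_{KB}(M)\subseteq C_{\cD}(b)\subseteq\cD^\circ((\epsilon)).
\end{equation}

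\emph{Step 2: the endomorphisms.} Let $e=\epsilon^j(e_0+e_1\epsilon+\cdots)$ be a series in $\cD^\circ((\epsilon))$ commuting with $b$. Then $e_0$ commutes with $c$. By Proposition \ref{cent}, $e_0=\phi(c)$ for some $\phi\in\cF_m^\circ(\mu)$.

The next coefficient gives $[\phi(c),\xi]=[c,e_1]$. Take the component in $\cD^\circ_{G_0}x$ and apply Lemma \ref{obstruction}. We find that $\phi$ is fixed by each $x\in T$. So $\phi$ is a rational function over the centralizer $F^\sharp$ of $G$ in $\cD^\circ$.

An element of $F^\sharp$ commutes with all left multiplications, so it is a right multiplication by an element of $D^\circ$. That element centralizes $B$. By Lemma \ref{simple}, $F^\sharp$ is thus the field of right multiplications by elements of $F^\circ$.

The series $e-\epsilon^j\phi(b)$ commutes with $b$ and has order greater than $j$. Repeating the argument, we obtain
\begin{equation}\label{series}
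e=\sum\nolimits_j\epsilon^j\phi_j(b),\qquad \phi_j\in F^\sharp(\mu).
\end{equation}
These series form a field. By (\ref{embed}), $\End_{KB}(M)$ is a commutative domain. By Clifford's theorem $M$ is a semisimple $KB$-module, and hence it is simple.

Finally, let $\Delta$ be central. Then $k_0=F$, so $K$ is purely transcendental over $k$. Also $F^\sharp=k_0^\circ$, so the series (\ref{series}) have coefficients in $D^\circ$. Thus $C_\cD(b)$ consists of left multiplications by elements of $D$, and these commute with the action of $G$. Therefore $\End_{KB}(M)=\End_{KG}(M)$, and this commutative division ring is a field.
\end{proof}

\subsection{Polycyclic groups with faithful primitive irreducible representations}

\begin{theorem}\label{some}
Let $G$ be a polycyclic group without non-trivial finite normal subgroups. The following are equivalent:

(i) $G$ has a faithful primitive irreducible representation over some field;

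(ii) every non-trivial normal subgroup of $G$ meets $\Delta(G)$ non-trivially;

(iii) $G$ has a faithful strongly irreducible representation over some finitely generated field of characteristic zero.
\end{theorem}

\begin{proof}
Harper's theorem shows that (i) implies (ii). Theorem \ref{exist} with $k=\mathbb Q$ shows that (ii) implies (iii). Lemma \ref{prim} shows that (iii) implies (i).
\end{proof}

\begin{theorem}\label{complex}
Let $G$ be a polycyclic group without non-trivial finite normal subgroups. Let $k$ be an algebraically closed field of infinite transcendence degree over $\mathbb Q$, for example $\mathbb C$. The following are equivalent:

(i) $G$ has a faithful primitive irreducible representation over $k$;

(ii) every non-trivial normal subgroup of $G$ meets the centre of $G$ non-trivially;

(iii) $G$ has a faithful strongly irreducible representation over $k$.

Moreover, there is an integer $n(G)$ such that (ii) implies (iii) for every field $k$ of transcendence degree at least $n(G)$ over $\mathbb Q$, algebraically closed or not.
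\end{theorem}

\begin{proof}
Let $M$ be a module as in (i). By Harper's theorem $\Delta$ is essential. By Clifford's theorem and primitivity, $M$ is a direct sum of copies of one simple $kG_0$-module. Group algebras of polycyclic groups satisfy the Nullstellensatz \cite[\S9.4]{McRo}, so that module has endomorphism ring $k$. Hence $\Delta=Z(G_0)$ acts on $M$ by scalars. As $M$ is faithful, $\Delta$ is central, and (ii) follows.

Assume (ii). The group $G$ acts on $\Delta\otimes\mathbb Q$ through a finite quotient. The invariant complement to the fixed vectors intersects $\Delta$ in a normal subgroup which misses the centre. So this complement is zero, and $\Delta$ is central and essential.

Apply Theorem \ref{exist} to the field $\mathbb Q$. We get a purely transcendental extension $K$ of some finite degree $n(G)$, a module $M$, and a field $\mathcal E=\End_{KG}(M)$. Embed $K$ in $k$, let $\mathcal E'$ be a field which is a quotient of $\mathcal E\otimes_Kk$, and put $M'=M\otimes_{\mathcal E}\mathcal E'$. This is a faithful $kG$-module.

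Let $H$ have finite index in $G$. Since $M$ is a simple $KH$-module with endomorphism ring $\mathcal E$, the $KH$-submodules of $M'$ are the modules $M\otimes_{\mathcal E}V$, where $V$ is an $\mathcal E$-subspace of $\mathcal E'$. Such a submodule is stable under $k$ only if $V$ is an ideal of $\mathcal E'$. So $M'$ is a simple $kH$-module. This proves (iii) and the last assertion.

Finally, (iii) implies (i) by Lemma \ref{prim}.
\end{proof}

For example, let $H$ be the integral Heisenberg group. Let $t$ be an automorphism which acts on $H/Z(H)$ as a hyperbolic matrix of determinant $1$. Then $H\rtimes\langle t\rangle$ has a faithful primitive irreducible complex representation, while its quotient by the centre has none over any field. The fundamental group of the Klein bottle has one over a suitable finitely generated field, but none over $\mathbb C$.

\begin{corollary}\label{nilpotent}
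Every finitely generated torsion-free nilpotent group has a faithful primitive irreducible representation, which remains irreducible on all subgroups of finite index, over each field of sufficiently large transcendence degree over $\mathbb Q$.
\end{corollary}

\begin{proof}
The centre of a nilpotent group is essential. Apply Theorem \ref{complex} and Lemma \ref{prim}.
\end{proof}

\begin{corollary}
A torsion-free minimax nilpotent group of class $2$ has a faithful primitive irreducible representation over some finitely generated field of characteristic zero if and only if it is finitely generated.
\end{corollary}

\begin{proof}
Necessity is Tushev's theorem \cite{Tush02}; see also \cite[Theorem 5.1.5]{Tush24}. Sufficiency is Corollary \ref{nilpotent}.
\end{proof}

\end{document}
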